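\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Algebraic directions on translation surfaces]{Minkowski constants and algebraic directions on translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal bound for the Minkowski constant of a translation surface, and show that almost every surface attains it. We extend the transcendence criterion of Hubert and Schmidt for saddle connection continued fractions to all surfaces with algebraic periods. For Veech surfaces we lower their threshold from $\log(2D-1)$ to $\log\frac{4D-1}{3}$. Apart from algebraic numbers of bounded degree, we lower it to any constant greater than the logarithm of the golden ratio, uniformly in the surface.
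\end{abstract}

\maketitle

\section{Introduction and Main Results}

We sharpen and extend the results of Hubert and Schmidt \cite{HS} on the approximation of directions by saddle connections. Throughout, $S$ is a compact connected translation surface of genus $g$. Its set $\Sigma$ of singularities is nonempty and may include marked points, and $Z\subset\R^2$ is its set of saddle connection vectors.

The \emph{Minkowski constant} $\mu(S)$ is the supremum of $\area(\mathcal C)/4$ over the bounded convex sets $\mathcal C=-\mathcal C$ that miss $Z$. It is shown in \cite{HS} that $\mu(S)\le\pi\vol(S)$, and that $\mu/\vol$ is almost everywhere constant on each connected component of a stratum. We determine both the best bound and this constant.

\begin{Thm}\label{t:mink}
Every compact translation surface satisfies
\[
\mu(S)\le \frac{\vol(S)}{2g-2+|\Sigma|}\,.
\]
Equality holds for almost every surface in each connected component of each stratum.
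\end{Thm}

Let $\xi$ be a real number that is not the inverse slope of a saddle connection. It has an infinite $Z$-expansion $(p_n,q_n)_{n\ge1}$, see Section~\ref{ss:Z}, and we set
\[
\rho(\xi)=\limsup_{n\to\infty}\frac{\log\log q_n}{n}\,.
\]
Call a Veech surface \emph{normalized} if $Z\subset K^2$, where $K$ is its trace field, and put $D=[K:\Q]$. The criterion of \cite{HS} states that on such a surface any $\xi\notin K$ with $\rho(\xi)>\log(2D-1)$ is transcendental. We improve this in three ways. First, no Veech group is needed.

\begin{Thm}\label{t:general}
Let $S$ be any translation surface whose saddle connection vectors have algebraic components. Let $r\le 2g$ be the rank of its group of absolute periods. If $\rho(\xi)>\log(r-1)$, then $\xi$ is transcendental.
\end{Thm}

A normalized Veech surface has $r\le 2D$, so this contains the criterion of \cite{HS}. For a branched cover of a torus one has $r=2$, and the threshold is $0$.

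Second, on Veech surfaces the threshold can be lowered for every $D\ge2$.

\begin{Thm}\label{t:pairs}
Let $S$ be a normalized Veech surface. If $\rho(\xi)>\log\frac{4D-1}{3}$, then $\xi$ is transcendental.
\end{Thm}

For quadratic trace fields, $\log 3$ is thus replaced by $\log(7/3)$. The third improvement is our principal result. Let $\varphi=(1+\sqrt5)/2$.

\begin{Thm}\label{t:golden}
Let $S$ be a normalized Veech surface and let $0<\delta\le1/3$. If
\[
\rho(\xi)>\log(\varphi+\delta),
\]
then either $\xi$ is transcendental or $[K(\xi):K]<e^{30/\delta}$.
\end{Thm}

Thus an algebraic number of large degree $N$ over $K$ satisfies $\rho(\xi)\le\log\varphi+O(1/\log N)$, with an absolute implied constant. We have not optimized the number $30$.

The statement one would most like is that $\rho(\xi)=0$ for every algebraic $\xi$ on every normalized Veech surface. We do not prove this, nor do we remove the alternative of bounded degree from Theorem~\ref{t:golden}.

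\subsection{Related work}
Boissy and Geninska \cite{BG} found the optimal bound for the shortest saddle connection, which settles the analog of Theorem~\ref{t:mink} for ellipses. A symmetric convex body contains an ellipse with at least $\pi/4$ of its area, so their theorem gives our inequality up to a factor $2/\sqrt3$. We use their extremal surfaces for the case of equality. A Dirichlet theorem for saddle connections is in \cite{MTW}.

For regular continued fractions, the threshold $0$ follows from Roth's Theorem, and Davenport and Roth \cite{DR} proved more. The threshold $\log(2D-1)$ first appeared for Rosen fractions in \cite{BHS}; see also \cite{CS}. There and in \cite{HS}, it comes from applying the Roth--LeVeque Theorem to one convergent at a time. Theorem~\ref{t:general} follows the same plan with the Subspace Theorem.

For Theorems~\ref{t:pairs} and \ref{t:golden} we treat several consecutive convergents together. Applying the Subspace Theorem to filtered spaces of polynomials is the method of Faltings--W\"ustholz \cite{FW}, Corvaja--Zannier \cite{CZ1,CZ2} and Evertse--Ferretti \cite{EF}. The use of a subspace of extremal slope comes from \cite{FW}. Breuillard and de Saxc\'e \cite{BS} compare such subspaces at generic and at algebraic points of a family. Our comparison is quantitative, and rests on the classical device of differentiating a determinant.

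\subsection{Outline}
Section~\ref{s:back} collects background, and Section~\ref{s:mink} proves Theorem~\ref{t:mink}. In Section~\ref{s:conv} we bound the conjugates of convergents and find a recurrence for them. Section~\ref{s:trans} proves Theorems~\ref{t:general} and \ref{t:pairs}, and Section~\ref{s:golden} proves Theorem~\ref{t:golden}.

\section{Background}\label{s:back}

\subsection{Cheung's $Z$-expansions}\label{ss:Z}
The set $Z=-Z$ is closed and discrete. A vector $(p,q)\in Z$ with $q>0$ is a \emph{convergent} of $\xi$ if $|p-\xi q|\le|p'-\xi q'|$ for all $(p',q')\in Z$ with $|q'|\le q$. We keep one convergent for each height $q$ that occurs, and list them by increasing height as $v_n=(p_n,q_n)$. Up to finitely many initial terms, this is the expansion of \cite{CHM,HS}.

Put $e_n=p_n-\xi q_n\ne0$. The open parallelogram given by $|q|<q_{n+1}$ and $|p-\xi q|<|e_n|$ misses $Z$. Also $|e_{n+1}|\le|e_n|$, so $v_n$ and $v_{n+1}$ are not parallel. Hence
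\begin{equation}\label{e:basic}
|e_n|\le\mu(S)/q_{n+1},\qquad 0<|\det(v_n,v_{n+1})|\le2\mu(S).
\end{equation}

\subsection{Translation surfaces}
See \cite{Zo} for general facts. The cone angles of $S$ sum to $2\pi(2g-2+|\Sigma|)$. By the ergodicity theorem of Masur and Veech, almost every $\SL_2(\R)$-orbit is dense among the surfaces of the same area in its component of a stratum.

A \emph{Veech surface} is one whose Veech group $\Gamma$ is a lattice. In that case $Z$ is a finite union of $\Gamma$-orbits, and each element of $Z$ is fixed by a nontrivial unipotent element of $\Gamma$, see \cite{V}. The trace field is totally real \cite{M}.

\subsection{The Subspace Theorem}
We use the following form of Schmidt's theorem, see \cite[\S7.2]{BoG}. Let $F$ be a totally real number field and let $\eps>0$. For each embedding $\sigma$ of $F$, let $\ell_{\sigma,1},\dots,\ell_{\sigma,h}$ be independent linear forms in $h$ variables with algebraic coefficients. Then the nonzero $x\in\mathcal O_F^h$ with
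\[
\prod_{\sigma,i}|\ell_{\sigma,i}(\sigma x)|\le\big(\max_{\sigma,i}|\sigma x_i|\big)^{-\eps}
\]
lie in finitely many proper subspaces of $F^h$.

To avoid repeated passage to subsequences, we fix a nonprincipal ultrafilter on the indices $n$ and identify sequences that agree on a set of the ultrafilter. Sequences in $F$ then form a field ${}^*F$. Given a \emph{scale} $Q_n\to\infty$, the \emph{size} of a complex sequence $f$ with $|f_n|\le Q_n^{O(1)}$ is the limit along the ultrafilter
\[
s(f)=\lim\frac{\log|f_n|}{\log Q_n}\in[-\infty,\infty).
\]
We have $s(ff')=s(f)+s(f')$ and $s(f+f')\le\max\{s(f),s(f')\}$. Nonzero constants have size $0$.

\begin{Lem}\label{l:ST}
Let $V\subset{}^*F$ be a finite dimensional $F$-space, spanned by sequences with bounded denominators whose conjugates are bounded by $Q_n^{O(1)}$. For each $\sigma$, let $(f_{\sigma,i})_i$ be a basis of $V\otimes_{F,\sigma}\Qb$, and regard its elements as complex sequences. Then $\sum_{\sigma,i}s(f_{\sigma,i})\ge0$.
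\end{Lem}

\begin{proof}
A basis of $V$ made of integral sequences defines points $x_n\in\mathcal O_F^h$. The $f_{\sigma,i}$ are the values of independent linear forms at $\sigma x_n$. If the sum were negative, the Subspace Theorem would put the $x_n$ in a single proper subspace for all $n$ in some set of the ultrafilter. This contradicts the independence of the basis.
\end{proof}

\subsection{Filtered spaces}\label{ss:filt}
Let $E$ be a finite dimensional vector space. Let $s$ be a real function on $E\setminus\{0\}$ such that each $E^{\le t}=\{f: s(f)\le t\}\cup\{0\}$ is a subspace. The \emph{weight} $\|W\|_s$ of a subspace $W$ is the least value of $\sum s(f_i)$ over the bases $(f_i)$ of $W$. It is attained by any basis adapted to the filtration, and for large $t_1$,
\[
\|W\|_s=t_1\dim W-\int_{-\infty}^{t_1}\dim(W\cap E^{\le t})\,dt .
\]
This formula gives the first two of the following facts.
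\begin{itemize}
\item[(F1)] $\|W+W'\|_s+\|W\cap W'\|_s\le\|W\|_s+\|W'\|_s$.
\item[(F2)] Some elements $f_i\in E$ with $\sum s(f_i)=\|E\|_s-\|W\|_s$ project to a basis of $E/W$.
\item[(F3)] Any two filtrations of $E$ have a common adapted basis, see \cite{CZ2}.
\end{itemize}

\section{Minkowski constants}\label{s:mink}

In this section $m=2g-2+|\Sigma|$. For $x\in S\setminus\Sigma$, let $Z_x$ be the set of holonomy vectors of the straight segments that start at $x$ and meet $\Sigma$ exactly at their other endpoint. This set is closed and discrete.

\begin{Lem}\label{l:visible}
If a bounded convex set $\mathcal C=-\mathcal C$ misses $Z$, then $\frac12\mathcal C$ contains at most one element of $Z_x$.
\end{Lem}

\begin{proof}
Suppose that $v\ne v'$ lie in $Z_x\cap\frac12\mathcal C$, so that $v'-v\in\mathcal C$. If $v$ and $v'$ are parallel, they point in opposite directions. The two segments then form a saddle connection with vector $v'-v$, which is impossible.

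Otherwise, choose the pair so that the triangle with vertices $0,v,v'$ has least area. This triangle contains no further element of $Z_x$. Hence the segments issuing from $x$ map it into $S$ by a local translation, and only $v$ and $v'$ go to $\Sigma$. The side $[v,v']$ gives a saddle connection with vector $v'-v$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mink}]
In each direction, $m$ rays issue from $\Sigma$. Outside a countable set of directions, none of them returns to $\Sigma$. Following these rays defines, almost everywhere, a locally area preserving map from $m$ copies of $\frac12\mathcal C$ to $S$. If $\mathcal C$ misses $Z$, this map is injective by Lemma~\ref{l:visible}. Hence $m\area(\mathcal C)/4\le\vol(S)$.

For the case of equality, normalize the area to be $m$. Each component of a stratum contains a surface $S_0$ made of $m$ unit squares whose corners are the singularities; see \cite[proof of Lemma~3.2]{BG}, which relies on \cite{KZ}. The relative periods of $S_0$ lie in $\Z^2$.

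Fix $0<t<1$ and $0<\eta<(1-t)/2$. Any $S'$ close enough to $S_0$ maps to $S_0$ by a piecewise affine homeomorphism that respects singularities and has derivative within $\eta$ of the identity. So each saddle connection vector $v$ of $S'$ is within $\eta|v|$ of a point of $\Z^2$. If $v\in[-t,t]^2$, that point must be $0$, and then $|v|\le\eta|v|$, which is absurd. Thus $\mu(S')\ge t^2$.

Since $\mu$ is $\SL_2(\R)$-invariant, $\mu(S)=1$ whenever the orbit closure of $S$ contains $S_0$. This holds for almost every $S$.
\end{proof}

\section{The arithmetic of convergents}\label{s:conv}

We need the domination of conjugates from \cite{HS} only for whole vectors, and in that form it holds on every surface.

\begin{Lem}\label{l:dom}
Let $\omega_1,\dots,\omega_r$ be a basis of the group of absolute periods. There is a finite set $\Omega$ of relative periods such that each $v\in Z$ can be written
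\[
v=\omega_0+\sum_{i=1}^r x_i\omega_i,\qquad \omega_0\in\Omega,\quad x_i\in\Z,\quad |x_i|\ll|v|.
\]
In particular, if $Z\subset K^2$, then the $v_n$ have bounded denominators and $|\sigma(v_n)|\ll q_n$ for every embedding $\sigma$ of $K$.
\end{Lem}

\begin{proof}
Fix paths from one singularity to each of the others. Closing up with these paths defines a retraction $H_1(S,\Sigma;\Z)\to H_1(S;\Z)$. This gives the decomposition, and makes each $x_i$ a class in $H^1(S,\Sigma;\Z)$. Such a class is represented by a smooth closed form with compact support in $S\setminus\Sigma$. The form is bounded in the flat metric, so $|x_i|\ll|v|$. The last assertion follows, since $|v_n|\ll q_n$.
\end{proof}

On a Veech surface, each step of the expansion depends on a single \emph{rational} integer, up to finitely many choices. The finiteness argument is the usual one for virtual triangles, compare \cite{SW}.

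\begin{Lem}\label{l:rec}
On a normalized Veech surface, $\det(v_n,v_{n+1})$ takes finitely many values, and
\[
v_{n+1}=(\lambda_na_n+b_n)\,v_n+c_nv_{n-1},\qquad a_n\in\Z,\quad |a_n|\ll q_{n+1}/q_n,
\]
where $(\lambda_n,b_n,c_n)$ lies in a fixed finite subset of $K^\times\times K\times K^\times$.
\end{Lem}

\begin{proof}
Write $v_n=\gamma u$, with $\gamma\in\Gamma$ and $u$ in a finite set of representatives. The vector $u$ is fixed by an element $P\colon v\mapsto v+\beta\det(u,v)u$ of $\Gamma$, with $\beta\in K^\times$.

Every $\langle P\rangle$-orbit in $\{v\in Z: 0<|\det(u,v)|\le2\mu(S)\}$ meets a fixed bounded set, so there are finitely many such orbits. Multiply $\gamma$ on the right by a suitable power of $P$. By \eqref{e:basic} we then have $v_{n-1}=\gamma u'$ and $v_{n+1}=\gamma P^{a_n}u''$, with $a_n\in\Z$ and with $u',u''$ in a finite set.

Write $u''=b_nu+c_nu'$ and $\lambda_n=\beta\det(u,u'')$. This gives the recurrence, and its second component gives the bound on $a_n$.
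\end{proof}

From now on, once an ultrafilter is fixed, $v_j,p_j,q_j,e_j,a_j$ denote the sequences $(v_{n+j})_n$, $(p_{n+j})_n$, and so on. We put $L_j=s(q_j)$. A sequence taking finitely many values is constant in ${}^*K$.

\section{Transcendence with $Z$-fractions}\label{s:trans}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Suppose that $\xi$ is algebraic. Take any ultrafilter and the scale $Q_n=q_{n+1}$. Decompose $v_0$ as in Lemma~\ref{l:dom}, and let $V\subset{}^*\Q$ be spanned by $1,x_1,\dots,x_r$.

The sequence $e_0$ comes from an element of $V\otimes\Qb$. It is nonzero and tends to zero, so it is independent of $1$. Complete $1,e_0$ to a basis with at most $r-1$ of the $x_i$. Since $s(e_0)\le-1$ and $s(x_i)\le L_0$, Lemma~\ref{l:ST} gives $1\le(r-1)L_0$.

The ultrafilter was arbitrary, so $\limsup\,\log q_{n+1}/\log q_n\le r-1$. Hence $\rho(\xi)\le\log(r-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pairs}]
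If $\xi\in K$, then the norm of $p_n-\xi q_n$ is bounded away from zero. This gives $q_{n+1}\ll q_n^{D-1}$, which suffices. So suppose that $\xi$ is algebraic and has a conjugate $\xi'\ne\xi$ over $K$.

Take any ultrafilter and $Q_n=q_{n+2}$. Put $\beta_0=L_0+L_1$ and $\beta_1=L_1+L_2$. Let $V_d\subset{}^*K$ consist of the values at $(v_0,v_1)$ of the forms of bidegree $(d,d)$ over $K$. Its dimension $h(d)$ is the Hilbert function of a subvariety of $\mathbb P^1\times\mathbb P^1$. So for large $d$ it is a polynomial of degree at most $2$.

Since $\det(v_0,v_1)$ is a nonzero constant, $V_{d-1}\subset V_d$. At each $\sigma\neq\mathrm{id}$ we use a basis adapted to this flag. By Lemma~\ref{l:dom}, its sizes sum to at most
\begin{equation}\label{e:other}
\beta_0\sum_{i=1}^d i\,\big(h(i)-h(i-1)\big)\le\big(\tfrac23+o(1)\big)\,\beta_0\,d\,h(d).
\end{equation}

At the identity we use the monomials $e_0^iq_0^{d-i}e_1^jq_1^{d-j}$. Call $i\beta_0+j\beta_1$ the \emph{order} of such a monomial. By \eqref{e:basic}, its size is at most $d\beta_0$ minus its order. Let $E^t\subset V_d\otimes_K\Qb$ be spanned by the monomials of order at least $t$. Define $E'^{\,t}$ in the same way from $e_i'=p_i-\xi'q_i$. These two spaces are Galois conjugate, so they have the same dimension.

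Put $T=d(\beta_0+\beta_1)$. The products $e_0^i(e_0')^{d-i}e_1^j(e_1')^{d-j}$ span $V_d\otimes_K\Qb$, and each lies in $E^t$ or in $E'^{\,T-t}$. Thus $\dim E^t+\dim E^{T-t}\ge h(d)$. In a monomial basis adapted to the $E^t$, the orders therefore sum to
\[
\int_0^T\dim E^t\,dt\ge \tfrac12\,T\,h(d).
\]
So the sizes sum to at most $\frac12(\beta_0-\beta_1)\,d\,h(d)$.

Combine this with \eqref{e:other} in Lemma~\ref{l:ST}, and let $d\to\infty$. We find $\beta_1-\beta_0\le\frac43(D-1)\beta_0$. Hence
\[
\limsup_{n\to\infty}\frac{\log(q_{n+1}q_{n+2})}{\log(q_nq_{n+1})}\le\frac{4D-1}{3},
\]
and the theorem follows.
\end{proof}

\section{Algebraic numbers of large degree}\label{s:golden}

Let $S$ be a normalized Veech surface, and let $\xi$ be algebraic of degree $N$ over $K$. Write $A_n=\log(q_{n+1}/q_n)$. Theorem~\ref{t:golden} will follow from an inequality among consecutive $A_n$.

\begin{Prop}\label{p:main}
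Fix $k\ge1$ and positive reals $u_0,\dots,u_k$, and put $U_j=u_0+\dots+u_j$. For all large $n$,
\[
\sum_{j=1}^k\frac{A_{n+j}}{U_j}+\sum_{j=2}^k\frac{A_{n+j}}{U_{j-1}}
\le\sum_{j=1}^k\frac{A_{n+j}}{u_j}+\frac{4D}{u_0}\log q_{n+1}+\frac{9}{Nu_0}\log q_{n+k+1}.
\]
\end{Prop}

The difficulty is that the integers $a_{n+j}$ and the vectors $v_n,v_{n+1}$ may satisfy algebraic relations over which we have no control. We keep all relations among the $a_{n+j}$, but replace the two vectors by indeterminates. The gains from the $k$ approximations then add up (Lemma~\ref{l:upper}). Substituting the true vectors costs only the term in $1/N$ (Lemma~\ref{l:lower}).

Suppose that the inequality fails for infinitely many $n$. Fix an ultrafilter containing the set of these $n$, and take $Q_n=q_{n+k+1}$. Then $0\le L_0\le\dots\le L_{k+1}=1$. By convention we set $L_{k+2}=1$, and we put $\alpha_j=L_{j+1}-L_j$. By \eqref{e:basic} and Lemma~\ref{l:rec},
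\[
s(e_j)\le-L_{j+1}\quad(0\le j\le k+1),\qquad s(a_j)\le\alpha_j\quad(1\le j\le k).
\]

\subsection{A chain of valuations}
Let $B=\Q[a_1,\dots,a_k]\subset{}^*\Q$. Let $B(t)$ be the span of the monomials $a^{\mathbf m}$ of degree $\mathbf u\cdot\mathbf m=\sum_{j=1}^ku_jm_j\le t$. Order the monomials by degree, and then lexicographically. Let $\mathcal M$ be the set of $\mathbf m$ for which $a^{\mathbf m}$ is not a linear combination of smaller monomials. Then $\mathcal M$ is stable under decreasing any coordinate. Moreover, the $a^{\mathbf m}$ with $\mathbf m$ in
\[
\mathcal M(t)=\{\mathbf m\in\mathcal M:\mathbf u\cdot\mathbf m\le t\}
\]
form a basis of $B(t)$.

The ring $B_K=K\otimes_\Q B$ embeds in ${}^*K$. Taking norms shows that its nonzero elements have finite size. Let $R=B_K[x_0,x_1,y_0,y_1]$ be the polynomial ring in four indeterminates. Let $R(d,t)$ be the $K$-space of forms of degree $d$ with coefficients in $K\otimes B(t)$. Its dimension is
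\[
h(d,t)=\binom{d+3}{3}\,|\mathcal M(t)|,
\]
and we set $h(d,t)=0$ if $d<0$ or $t<0$.

For $1\le j\le k$ define
\[
x_{j+1}=(\lambda_ja_j+b_j)x_j+c_jx_{j-1},\qquad y_{j+1}=(\lambda_ja_j+b_j)y_j+c_jy_{j-1}.
\]
Then $x_{j+1}\in R(1,U_j-u_0)$. Since the $c_j$ lie in $K^\times$, the ring $R$ is also the polynomial ring over $B_K$ in $x_j,x_{j+1},y_0,y_1$, for each $0\le j\le k$. Expand $f\in R$ in these variables, and let $s_j(f)$ be the maximum of
\[
s(b)-iL_{j+1}-i'L_{j+2}+(l+l')L_1
\]
over its terms $b\,x_j^ix_{j+1}^{i'}y_0^ly_1^{l'}$. By Gauss's lemma, $s_j(ff')=s_j(f)+s_j(f')$.

\begin{Lem}\label{l:upper}
For all $d,t\ge0$,
\begin{multline*}
\|R(d,t)\|_{s_k}\le\binom{d+3}{3}\sum_{\mathbf m\in\mathcal M(t)}\Big(dL_1+\sum_{j=1}^km_j\alpha_j\Big)\\
-\sum_{j=1}^k(\alpha_j+\alpha_{j+1})\sum_{i\ge1}h\big(d-i,\,t-i(U_j-u_0)\big).
\end{multline*}
\end{Lem}

\begin{proof}
The monomial basis shows that $\|R(d,t)\|_{s_0}$ is at most the first term on the right.

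We now compare $s_j$ with $s_{j-1}$. Solving the recurrence for $x_{j-1}$ gives
\[
s_j(x_{j-1})\le\max\{-L_{j+2},\ \alpha_j-L_{j+1}\}=-L_j=s_{j-1}(x_{j-1}).
\]
The two functions agree on $B_K$ and on $x_j,y_0,y_1$. Hence $s_j\le s_{j-1}$ on all of $R$. On the other hand, $s_{j-1}(x_{j+1})=-L_j$ and $s_j(x_{j+1})=-L_{j+2}$. So if $x_{j+1}^i$ divides $f$, then
\[
s_j(f)\le s_{j-1}(f)-i(\alpha_j+\alpha_{j+1}).
\]

By (F3), choose a basis of $R(d,t)$ adapted both to $s_{j-1}$ and to the decreasing flag $x_{j+1}^iR(d-i,t-i(U_j-u_0))$, $i\ge0$. This basis shows that the weight drops by at least the $j$-th term of the second sum when we pass from $s_{j-1}$ to $s_j$.
\end{proof}

We need three further properties of $s_k$. Let $\tau_X$ be the substitution $x_i\mapsto x_i-Xy_i$ for $i=0,1$. Thus $\tau_X=\exp(X\partial)$, where $\partial$ is the $B_K$-derivation with $\partial x_j=-y_j$ and $\partial y_j=0$ for all $j$.

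\begin{itemize}
\item[(a)] The value of $\tau_\xi f$ at $(x_i,y_i)=(p_i,q_i)$, $i=0,1$, has size at most $s_k(f)$. Indeed, the value of $\tau_\xi x_j$ is $e_j$.
\item[(b)] Invertible triangular substitutions $x_i\mapsto cx_i$, $y_i\mapsto c'y_i+c''x_i$ over $K$ preserve $s_k$. Indeed, $s_k(x_i)\le0\le L_1$, so neither such a substitution nor its inverse increases $s_k$.
\item[(c)] We have $s_k(\partial f)\le s_k(f)+2$. Indeed, $s_k(x_k)=s_k(x_{k+1})=-1$, and induction gives $s_k(y_j)\le L_j\le1$ for $1\le j\le k+1$.
\end{itemize}

\subsection{Substituting the convergents}

\begin{Lem}\label{l:lower}
For all $d,t\ge0$,
\[
\|R(d,t)\|_{s_k}\ge-\Big((D-1)L_1+\frac2N\Big)\,d\,h(d,t).
\]
\end{Lem}

\begin{proof}
Put $\theta=\|R(d,t)\|_{s_k}/h(d,t)$.

\emph{Step 1: a space defined over $\Q$.}
View the matrices $\left(\begin{smallmatrix}x_0&x_1\\y_0&y_1\end{smallmatrix}\right)$ over $K$ as a $\Q$-space of dimension $4D$. Over $\Qb$, its coordinates fall into $D$ groups of four, namely the images of the entries under each embedding of $K$. Let $P_d$ be the $\Q$-space of polynomials that are homogeneous of degree $d$ in every group; this condition is Galois invariant. Put $V=P_d\otimes_\Q B(t)$.

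We write a subscript $K$ for extension of scalars. Separating the group that belongs to the identity embedding gives
\[
V_K=R(d,t)\otimes_KP',
\]
where $P'$ is a $K$-space of forms of total degree $(D-1)d$ in the other groups. Extend $s_k$ to $V_K$ by tensoring its filtration with $P'$. Then $\|V_K\|_{s_k}=\theta\dim V$. Linear substitutions in $(x_i,y_i)$ define an action of $\GL_2(K)$ on the first factor of $V_K$, and (b) and (c) remain true there.

Let $\mathrm{ev}\colon V\to{}^*\Q$ be evaluation at the invertible matrix $G$ with columns $v_0,v_1$. By (a) and Lemma~\ref{l:dom},
\begin{equation}\label{e:ev}
s(\mathrm{ev}(\tau_\xi f))\le s_k(f)+(D-1)dL_1\qquad(f\in V_K).
\end{equation}

\emph{Step 2: an invariant subspace.}
For a $\Q$-subspace $W\subset V$, let $\omega(W)$ be the maximum of $\|\gamma W_K\|_{s_k}$ over $\gamma\in\GL_2(K)$ acting on the first factor. The dimensions of the spaces $\gamma W_K\cap V_K^{\le t'}$ are all minimal for $\gamma$ in a nonempty Zariski open set. So the maximum is attained on that set, and $\omega$ inherits the inequality (F1).

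The function $\omega$ takes finitely many values. Let $\theta_0\le\theta$ be the least value of $\omega(W)/\dim W$ for $W\ne0$. By (F1), a sum of two subspaces attaining $\theta_0$ also attains it. So there is a largest such subspace $E$.

Left multiplication of matrices defines a second, $\Q$-linear, action of $\GL_2(K)$ on $V$. On $V_K$ it is the action on the first factor combined with an automorphism of $P'$. Hence it preserves $\omega$, and therefore $E$. The image of $\GL_2(K)$ is Zariski dense in $\prod_\sigma\GL_2$, so $E_K$ is also stable under the action on the first factor alone. In particular, $E_K$ is stable under $\tau_X$ and $\partial$, and $\omega(E)=\|E_K\|_{s_k}$.

We claim that $\mathrm{ev}(E)\neq0$. A nonzero $f\in E$ is a nonzero polynomial in $4D$ variables over the field ${}^*\Q$. So is $\gamma\mapsto f(\gamma G)$, because $G$ is invertible. The latter cannot vanish on the Zariski dense set $\GL_2(K)\subset\Q^{4D}$. Since $E$ is invariant, the claim follows.

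\emph{Step 3: differentiation.}
Let $W=E\cap\ker\mathrm{ev}$ and $\nu=\dim E/W\ge1$. By the choice of $\theta_0$,
\[
\omega(E)-\omega(W)\le\nu\theta_0\le\nu\theta.
\]
The products of a triangular substitution with some $\tau_X$ are Zariski dense in $\GL_2$. So by (b) there is $X_0\in K$ with $\|\tau_{-X_0}W_K\|_{s_k}=\omega(W)$. By (F2), there are $f_1,\dots,f_\nu\in E_K$ with $\sum s_k(f_i)\le\nu\theta$ that form a basis modulo $\tau_{-X_0}W_K$.

Take the determinant in a fixed basis of $E/W$:
\[
\Delta(X)=\det(\tau_Xf_1,\dots,\tau_Xf_\nu)\in K[X].
\]
It has degree at most $\nu d$, and $\Delta(X_0)\ne0$. Since $\xi$ has degree $N$ over $K$, the order $l$ of $\Delta$ at $\xi$ is at most $\nu d/N$.

Expand $\Delta^{(l)}(\xi)\ne0$ by the Leibniz rule. We obtain integers $l_i\ge0$ with sum $l$ such that the $\tau_\xi\partial^{l_i}f_i$ form a basis of $(E/W)\otimes\Qb$. Apply Lemma~\ref{l:ST}, with $F=\Q$, to this basis of $\mathrm{ev}(E)\otimes\Qb$. By (c) and \eqref{e:ev},
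\[
0\le\nu\theta+2l+\nu(D-1)dL_1\le\nu\Big(\theta+\frac{2d}{N}+(D-1)dL_1\Big).\qedhere
\]
\end{proof}

\subsection{Averaging}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Lemmas~\ref{l:upper} and \ref{l:lower} give
\begin{multline*}
\sum_{j=1}^k(\alpha_j+\alpha_{j+1})\sum_{i\ge1}h\big(d-i,\,t-i(U_j-u_0)\big)\\
\le\binom{d+3}{3}\sum_{\mathbf m\in\mathcal M(t)}\Big(d\big(DL_1+\tfrac2N\big)+\sum_{j=1}^km_j\alpha_j\Big).
\end{multline*}
Let $\eps>0$. Multiply by $e^{-\eps(u_0d+t)}$, sum over $d\ge0$, integrate over $t\ge0$, and divide by $\sum_d\int h(d,t)e^{-\eps(u_0d+t)}\,dt$. After a shift of variables, the left side becomes
\[
\sum_{j=1}^k(\alpha_j+\alpha_{j+1})\sum_{i\ge1}e^{-\eps iU_j}=\sum_{j=1}^k\frac{\alpha_j+\alpha_{j+1}}{e^{\eps U_j}-1}.
\]

The right side becomes an average over $d\ge0$ and $\mathbf m\in\mathcal M$, with weights proportional to $\binom{d+3}{3}e^{-\eps(u_0d+\mathbf u\cdot\mathbf m)}$. The mean of $d$ is $4/(e^{\eps u_0}-1)$. When the other coordinates are fixed, $m_j$ ranges over an initial segment of the nonnegative integers, with geometric weights. So its mean is at most $1/(e^{\eps u_j}-1)$.

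Multiply by $\eps$ and let $\eps\to0$. We obtain
\[
\sum_{j=1}^k\frac{\alpha_j+\alpha_{j+1}}{U_j}\le\sum_{j=1}^k\frac{\alpha_j}{u_j}+\frac{4DL_1}{u_0}+\frac{8}{Nu_0}.
\]
Recall that $\alpha_{k+1}=0$. The assumed failure of the proposition, divided by $\log Q_n$, gives in the limit the reverse inequality with $9$ in place of $8$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:golden}]
Let $w=\varphi+\delta<2$, and suppose that $\xi$ is algebraic with $N\ge e^{30/\delta}$. We show that $\log q_n\ll w^n$. Put
\[
\kappa=\frac{w^2-w-1}{2(w-1)},\qquad I=\lceil 50/\kappa\rceil .
\]
Then $1.3\,\delta\le\kappa\le1/2$, and so $18w^I/\kappa\le(28/\delta)\,2^{39/\delta}\le e^{30/\delta}$. Thus
\begin{equation}\label{e:N}
9/N\le\tfrac12\kappa\,w^{-I}\le\tfrac14 .
\end{equation}

Choose $J\ge1$ with $w^J\ge3(4D+1)$, and let $k=J+I$. Define the $u_j$ by
\[
U_0=1,\qquad U_j=1+w^{(j-J)/2}\ \ (1\le j\le J),\qquad U_j=2w^{j-J}\ \ (J\le j\le k).
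\]
For $j>J$ we have
\[
\frac1{U_j}+\frac1{U_{j-1}}-\frac1{u_j}=\kappa\,w^{J-j}.
\]
This is positive exactly because $w>\varphi$. Write $\log q_{n+k+1}=\log q_{n+1}+\sum_{j=1}^kA_{n+j}$. Then Proposition~\ref{p:main} and \eqref{e:N} give, for all $n\ge n_0$,
\begin{equation}\label{e:window}
\frac\kappa2\sum_{j=J+1}^kw^{J-j}A_{n+j}\le(4D+1)\log q_{n+1}+\sum_{j=1}^J\Big(\frac1{u_j}+\frac14\Big)A_{n+j}.
\end{equation}

For $1\le j\le J$ we have $u_j\ge(1-w^{-1/2})\,w^{(j-J)/2}$. Since $w>\varphi$, it follows that
\[
\sum_{j=1}^J\Big(\frac1{u_j}+\frac14\Big)w^{j-J}\le\frac1{(1-w^{-1/2})^2}+\frac{w}{4(w-1)}<23 .
\]
Let $Y_M=\sum_{n\le M}w^{-n}A_n$, which increases with $M$. Since $w/(w-1)<3$,
\[
\sum_{n\le M}w^{-n}\log q_{n+1}\le3Y_M+O(1).
\]

Multiply \eqref{e:window} by $w^{-n-J}$ and sum over $n_0\le n\le M$. The left side is at least $\frac12\kappa I\,Y_{M+J}-O(1)\ge25\,Y_{M+J}-O(1)$. The right side is at most $Y_M+23\,Y_{M+J}+O(1)$. Hence $Y_M$ is bounded. Therefore $A_n\ll w^n$, and so $\log q_n\ll w^n$.
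\end{proof}

\begin{Rmk}
The proofs of Theorems~\ref{t:pairs} and \ref{t:golden} use only the following facts: the $q_n$ increase to infinity, $0<|e_n|\ll1/q_{n+1}$, and the conclusions of Lemma~\ref{l:rec} and of the last sentence of Lemma~\ref{l:dom} hold. These are true for infinite Rosen continued fractions, with $K=\Q(2\cos\pi/m)$, see \cite{BHS}. Both theorems therefore apply to those fractions as well.
\end{Rmk}

\end{document}
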